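\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\pp}{\mathbb{P}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\oo}{\mathcal{O}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\coeff}{coeff}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\supp}{supp}

\newtheorem{introthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Polarized endomorphisms and toric quotients]{Polarized endomorphisms of Fano varieties and toric quotients: an elementary proof}
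\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Moraga, Y\'a\~nez, and Yeong proved that a Fano type variety with a reduced complement preserved by a polarized endomorphism is a finite quotient of a toric pair. We give a short proof whose deepest ingredients are resolution of singularities and Kawamata--Viehweg vanishing. It includes a direct proof, with an explicit bound, of Xu's theorem that the quasi-\'etale covers of a Fano type variety have bounded degree.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

An endomorphism $f$ of a projective variety $X$ is called {\em polarized} if $f^*A\sim qA$ for an ample divisor $A$ and an integer $q\geq 2$. It is called {\em int-amplified} under the weaker condition that $f^*A-A$ is ample. The basic examples are the power maps of toric varieties, the multiplication maps of abelian varieties, and the maps that these induce on finite quotients. Conjecturally, every variety of klt type with such an endomorphism is a finite quotient of a toric fibration over an abelian variety. This is known, for instance, for smooth surfaces~\cite{Nak02} and smooth Fano threefolds~\cite{MZZ22}.

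A {\em complement} on $X$ is an effective divisor $\Delta$ such that $(X,\Delta)$ is {\em log Calabi--Yau}, that is, log canonical with $K_X+\Delta\sim_\qq 0$. Moraga, Y\'a\~nez, and Yeong settled the conjecture for Fano type varieties when the endomorphism preserves a reduced complement~\cite[Theorem 1]{MYY24}. The purpose of this article is to give an elementary proof of their theorem, in the following form.

\begin{introthm}\label{introthm1}
Let $\Delta$ be a reduced complement on a variety $X$ of Fano type. Suppose that $(X,\Delta)$ has an int-amplified endomorphism, for example a polarized one. Then there are a projective toric variety $Y$, with toric boundary $\Delta_Y$, and a finite group $G\leqslant \Aut(Y,\Delta_Y)$, acting freely in codimension one, such that
\[
(X,\Delta)\simeq (Y/G,\Delta_Y/G).
\]
\end{introthm}

For smooth $X$ the pair itself is toric, by work of Hwang and Nakayama~\cite{HN11}, Meng and Zhang~\cite{MZ19}, and Meng and Zhong~\cite{MZ23}. For singular $X$ the group $G$ is needed (see Example~\ref{ex:quotient}), and we know of two approaches. In~\cite{MYY24}, the algebraic fundamental group of $X^{\rm reg}\setminus\Delta$ is shown to be virtually abelian. This uses Braun's finiteness theorem~\cite{Bra21} and the Jordan property of~\cite{BFMS22}, which rests on the boundedness of Fano varieties~\cite{Bir21}. The torus is then found by induction on the dimension, using adjunction and multiplicities on varieties with torus actions. The sequel~\cite{MYY24b} relies on the same Jordan property. In~\cite[Theorem 1.5]{MZ24}, Meng and Zhong show for klt $X$ that the logarithmic cotangent sheaf becomes a numerically flat vector bundle on a quasi-\'etale cover. They then apply a structure theorem of Druel and Lo Bianco~\cite{DLB22}. The articles~\cite{MYY24b,MZ24} also treat fibrations over abelian varieties, which we do not consider.

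Our proof uses none of these results, no minimal model program, and no induction on the dimension. Apart from basic facts on pairs, covers, and toric varieties, it needs resolution of singularities and the three classical statements in Theorem~\ref{thm:classical}. The variety $Y$ is simply a quasi-\'etale cover of $X$ of the largest possible degree. Our second theorem shows that such a cover exists.

\begin{introthm}\label{introthm2}
Let $(X,B)$ be an $n$-dimensional projective klt pair with $L:=-(K_X+B)$ ample. Let $t\in(0,1)$ be a rational number such that $(X,B+tD)$ is klt for every effective $D\sim_\qq L$. Then every quasi-\'etale cover $\pi\colon Y\to X$ satisfies
\[
\deg(\pi)\cdot L^n\leq \left(\frac{n(n+1)}{t}\right)^n.
\]
\end{introthm}

Such a number $t$ always exists (see Lemma~\ref{lem:alpha}). The boundedness of $\deg(\pi)$ is a theorem of Xu~\cite[Proposition 1]{Xu14}, who deduced it from the boundedness of log Fano pairs of fixed index~\cite{HMX14}; see also~\cite{McK02}. Related results have been obtained through normalized volumes~\cite{XZ21} and free curves~\cite{LT26}. Our contribution is the short proof, which keeps those theories out of Theorem~\ref{introthm1}.

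\subsection{Sketch of the proof}

Let $\pi\colon Y\to X$ be a quasi-\'etale cover of maximal degree, and set $h_k:=f^k\circ\pi$. All the ramification indices of $h_k$ over a given prime divisor are equal. By a form of Abhyankar's lemma, the Galois closure of $h_k$ is quasi-\'etale over $Y$. By maximality, $h_k$ is already Galois. The Galois groups form an increasing chain in a fixed projective linear group. By the Jordan--Schur theorem, the closure of their union is a finite extension of a torus. A degree estimate shows that this group has no nonconstant invariant rational function, so the torus has a dense orbit.

For Theorem~\ref{introthm2}, a Galois cover of large degree carries a family of very singular divisors. The fixed part of the family is Galois invariant, so its singularities are mild. We choose $n+1$ members whose moving parts have no common point. They give an exact complex of sheaves whose Euler characteristic, computed by vanishing, equals one. This is impossible.

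Several ideas are borrowed. Reducing to Galois maps and placing their groups in a finite extension of a torus is the strategy of~\cite{MYY24}. Galois closures of iterates appear in~\cite[Lemma 2.5]{NZ10} and~\cite{GKP16}, and the universal quasi-\'etale cover is used in~\cite{MZ19}. Galois endomorphisms of smooth varieties are studied by different methods in~\cite{JL26}. Families of singular divisors are a standard way to bound volumes (see, e.g.,~\cite{McK02}). Lemma~\ref{lem:detect} is the vanishing argument behind Koll\'ar--Shokurov connectedness. The complex in Lemma~\ref{lem:koszul} is modeled on Skoda complexes~\cite[Section 9.6]{Laz04} and on the resolutions of multiplier ideals in~\cite{JM08}.

\section{Preliminaries}

Varieties are irreducible, of positive dimension, and defined over $\cc$. Divisors have rational coefficients. We follow~\cite{KM98} for singularities of pairs and~\cite{CLS11} for toric varieties.

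A projective klt pair $(X,B)$, with $B\geq 0$, is {\em log Fano} if $-(K_X+B)$ is ample. In this case $X$ is of {\em Fano type}. By Kodaira's lemma, asking only that $-(K_X+B)$ be nef and big gives the same class of varieties.

\begin{definition}
A {\em cover} is a finite surjective morphism $h\colon Y\to X$ of normal projective varieties. We denote its ramification divisor by $R_h$. The cover is {\em quasi-\'etale} if $R_h=0$. It is {\em evenly ramified} if, for each prime divisor $P\subset X$, all prime divisors over $P$ have the same ramification index. It is {\em Galois} if the extension of function fields is Galois. Then $\Gal(h)$ acts on $Y$ with quotient $X$.
\end{definition}

If $h$ is quasi-\'etale, then a pair $(X,B)$ is klt if and only if $(Y,h^*B)$ is klt~\cite[Proposition 5.20]{KM98}. An int-amplified endomorphism of a normal projective variety is a cover, because $f^*A$ is ample.

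\begin{definition}\label{def:endo}
An {\em endomorphism of the pair} $(X,\Delta)$ is a cover $f\colon X\to X$ with $f^*(K_X+\Delta)=K_X+\Delta$ in the crepant sense, that is,
\begin{equation}\label{eq:crepant}
R_f=f^*\Delta-\Delta.
\end{equation}
\end{definition}

If $\Delta$ is a reduced complement and $f^{-1}(\Delta)=\Delta$, as in the setting of~\cite[Theorem 1]{MYY24}, then~\eqref{eq:crepant} is automatic. Indeed, $R_f-(f^*\Delta-\Delta)$ is then effective and $\qq$-linearly trivial.

We will use the following classical results.

\begin{theorem}\label{thm:classical}
\leavevmode
\begin{enumerate}
\item {\rm (Kawamata--Viehweg; \cite[Theorem 1-2-5 and Remark 1-2-6]{KMM87})} Let $(Z,\Theta)$ be a projective klt pair with $\Theta\geq0$. If $N$ is a Cartier divisor and $N-(K_Z+\Theta)$ is nef and big, then $H^i(Z,\oo_Z(N))=0$ for $i>0$.
\item {\rm (Jordan--Schur; \cite[Theorem 36.14]{CR62})} A subgroup of ${\rm GL}_N(\cc)$ whose elements all have finite order contains an abelian subgroup of finite index.
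\item {\rm (Rosenlicht; \cite[Theorem 2]{Ros56})} If an algebraic group acts on a variety and every invariant rational function is constant, then there is a dense open orbit.
\end{enumerate}
\end{theorem}

The first lemma is the only place where~\eqref{eq:crepant} is used.

\begin{lemma}\label{lem:even}
Let $f$ be an endomorphism of a pair $(X,\Delta)$ with $\Delta$ reduced. Then every iterate $f^k$ is evenly ramified, and $(f^k)^*\Delta$ has the same support as $\Delta$.
\end{lemma}

\begin{proof}
Iterates of $f$ are endomorphisms of the pair, so we may take $k=1$. Let $Q$ be a prime divisor with image $P$ and ramification index $e$. Comparing the coefficients of $Q$ in~\eqref{eq:crepant} gives
\[
1-\coeff_Q(\Delta)=e\,(1-\coeff_P(\Delta)).
\]
Hence $Q\subseteq\Delta$ if and only if $P\subseteq\Delta$, and $e=1$ when $P\not\subseteq\Delta$. In particular, $f$ maps the finite set of components of $\Delta$ onto itself, hence bijectively. So exactly one prime divisor lies over each component of $\Delta$.
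\end{proof}

The second lemma is a form of Abhyankar's lemma.

\begin{lemma}\label{lem:abhyankar}
Let $h\colon Y\to X$ be an evenly ramified cover, and let $W\to Y\to X$ be its Galois closure. Then $W\to Y$ is quasi-\'etale.
\end{lemma}

\begin{proof}
Set $G:=\Gal(W/X)$ and $H:=\Gal(W/Y)$. As $W$ is the Galois closure, the conjugates of $H$ have trivial intersection. Let $R\subset W$ be a prime divisor with image $P\subset X$. Its inertia group $I\leqslant G$ is cyclic, since the characteristic is zero.

For $\sigma\in G$, the ramification indices of $W\to X$ and $W\to Y$ at $\sigma(R)$ are $|I|$ and $|I\cap\sigma^{-1}H\sigma|$, respectively. Their ratio is a ramification index of $h$ over $P$, so it does not depend on $\sigma$. A cyclic group has at most one subgroup of each order. Thus the groups $I\cap\sigma^{-1}H\sigma$ all coincide, and so they are trivial. In particular, $W\to Y$ is unramified at $R$.
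\end{proof}

The third lemma is the well-known positivity of Tian's $\alpha$-invariant.

\begin{lemma}\label{lem:alpha}
Let $(X,B)$ be a projective klt pair and let $L$ be ample. There is a rational number $t\in(0,1)$ such that $(X,B+tD)$ is klt for every effective $D\sim_\qq L$.
\end{lemma}

\begin{proof}
Take a log resolution $\nu\colon X'\to X$ and write $K_{X'}+B'=\nu^*(K_X+B)$. Then $B'\leq(1-\delta)E$ for a reduced simple normal crossing (snc) divisor $E$ and a rational number $\delta\in(0,1)$. Let $H$ be very ample on $X'$. The multiplicity of $\nu^*D$ at any point is at most $a:=\nu^*L\cdot H^{\dim X-1}$. Choose $t$ with $ta<\delta$.

An effective divisor on a smooth variety with all multiplicities less than one is klt~\cite[Proposition 9.5.13]{Laz04}. So $(X',\frac{t}{\delta}\nu^*D)$ is klt. Since $(X',E)$ is log canonical, the convex combination $(X',(1-\delta)E+t\nu^*D)$ is klt. Therefore $(X,B+tD)$ is klt.
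\end{proof}

\section{Bounding volumes of log Fano pairs}

In this section, we bound the volume of a log Fano pair in terms of its divisors invariant under a finite group. We begin with two computations of Euler characteristics.

\begin{lemma}\label{lem:detect}
Let $\mu\colon Z\to Y$ be a projective resolution of a normal projective variety. Let $\Theta$ be a divisor on $Z$ with snc support such that $\mu_*\Theta\geq 0$ and $-(K_Z+\Theta)$ is nef and big. Then
\[
\chi(Z,\oo_Z(-\lfloor\Theta\rfloor))=
\begin{cases}
1 & \text{if all coefficients of $\Theta$ are less than $1$,}\\
0 & \text{otherwise.}
\end{cases}
\]
\end{lemma}

\begin{proof}
We have $-\lfloor\Theta\rfloor-(K_Z+\{\Theta\})=-(K_Z+\Theta)$, so $\chi=h^0$ by Theorem~\ref{thm:classical}(1). A global section is a rational function whose poles are $\mu$-exceptional. It is thus regular on $Y$, hence constant. The nonzero constants are sections exactly when $\lfloor\Theta\rfloor\leq 0$.
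\end{proof}

\begin{lemma}\label{lem:koszul}
Let $\Theta$ be a divisor on a smooth projective variety $Z$. Let $E_0,\dots,E_n$ be effective divisors whose supports have no common point. For $I\subseteq\{0,\dots,n\}$, set $\Theta_I:=\Theta+\sum_{i\in I}E_i$. Then
\[
\sum_I(-1)^{|I|}\chi(Z,\oo_Z(-\lfloor\Theta_I\rfloor))=0.
\]
\end{lemma}

\begin{proof}
Regard $\mathcal{L}_I:=\oo_Z(-\lfloor\Theta_I\rfloor)$ as a subsheaf of the constant sheaf $\cc(Z)$. Then $\mathcal{L}_I\subseteq\mathcal{L}_J$ for $J\subseteq I$. Let $e_0,\dots,e_n$ be a basis of $\cc(Z)^{n+1}$, and let $\partial$ be the Koszul differential on its exterior algebra with $\partial e_i=1$ for all $i$. The sheaves $\mathcal{C}_p:=\bigoplus_{|I|=p}\mathcal{L}_I\,e_I$ form a subcomplex. It suffices to show that it is exact.

Given $z\in Z$, choose $j$ with $z\notin\supp E_j$. Near $z$ we have $\mathcal{L}_I=\mathcal{L}_{I\cup\{j\}}$ for all $I$, so $v\mapsto e_j\wedge v$ preserves the stalk of $\mathcal{C}_\bullet$ at $z$. The identity $\partial(e_j\wedge v)+e_j\wedge\partial v=v$ shows that this stalk is exact.
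\end{proof}

\begin{theorem}\label{thm:volume}
Let $(Y,B)$ be an $n$-dimensional log Fano pair, let $L:=-(K_Y+B)$, and let $G\leqslant\Aut(Y,B)$ be finite. Let $t\in(0,1)$ be a rational number such that $(Y,B+tD)$ is klt for every $G$-invariant effective $D\sim_\qq L$. Then $L^n\leq c^n$, where $c:=n(n+1)/t$.
\end{theorem}

\begin{proof}
Suppose that $L^n>c^n$. Take $m$ large and divisible, so that $mL$ is Cartier and $r:=mc$ is an integer. By asymptotic Riemann--Roch, we may assume
\[
h^0(Y,\oo_Y(mL))>\binom{n+r-1}{n}.
\]
Hence, at every smooth point of $Y$, the map sending a section of $\oo_Y(mL)$ to its $(r-1)$-jet has a nonzero kernel. Let $Y^\circ\subseteq Y^{\rm reg}$ be the dense open set where this map has maximal rank. The kernels form a vector bundle on $Y^\circ$. Its projectivization
\[
S:=\{(y,D)\in Y^\circ\times|mL| \;:\; \mult_yD\geq r\}
\]
is irreducible and stable under $G$. The divisors occurring in $S$ span a $G$-stable linear system $\Lambda\subseteq|mL|$.

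First, we choose $n+1$ members of this family. Take a projective resolution $\mu\colon Z\to Y$ with $\mu^*\Lambda=F+\Lambda'$, where $F\geq 0$ is the fixed part and $\Lambda'$ is base point free. For $s=(y,D)\in S$, write $\mu^*D=F+M_s$. The divisors $M_s$ span $\Lambda'$. So, for each $z\in Z$, the condition $z\in M_s$ defines a proper closed subset of $S$. As $S$ is irreducible, any given finite subset of $Z$ is avoided by some $M_s$. We can therefore choose successively $(y_i,D_i)\in S$ for $i=0,\dots,n$, with $\mu^*D_i=F+M_i$, so that $M_i$ contains no irreducible component of $M_0\cap\dots\cap M_{i-1}$. Then
\[
M_0\cap\dots\cap M_n=\emptyset.
\]
Write $K_Z+B_Z=\mu^*(K_Y+B)$. After pulling back to a higher resolution, we may assume that $B_Z$, $F$, and all the $M_i$ are supported on one snc divisor.

Set $\epsilon:=\frac{t}{m(n+1)}$, so that $\epsilon r=n$. For $I\subseteq\{0,\dots,n\}$, define
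\[
\Theta_I:=B_Z+\frac{t}{m}F+\epsilon\sum_{i\in I}M_i,
\qquad
\chi_I:=\chi(Z,\oo_Z(-\lfloor\Theta_I\rfloor)).
\]
We have $\mu_*\Theta_I\geq B\geq 0$. Since $F\sim m\mu^*L-M_0$ and $M_i\sim M_0$, we also have
\[
-(K_Z+\Theta_I)\sim_\qq(1-t)\mu^*L+(n+1-|I|)\,\epsilon M_0.
\]
This divisor is nef and big, so Lemma~\ref{lem:detect} computes each $\chi_I$.

Assume that $I$ is empty. The divisor $\bar D:=\frac{1}{m|G|}\sum_{g\in G}g^*D_0\sim_\qq L$ is $G$-invariant, so $(Y,B+t\bar D)$ is klt. Each $g^*D_0$ belongs to $\Lambda$, so $\mu^*\bar D\geq\frac1mF$. Thus $\Theta_\emptyset\leq B_Z+t\mu^*\bar D$ has all coefficients less than $1$, and $\chi_\emptyset=1$.

Assume that $I$ contains an index $i$. The divisor $\epsilon D_i$ has multiplicity at least $n$ at the smooth point $y_i$, so $(Y,B+\epsilon D_i)$ is not klt. Its log pull-back $B_Z+\epsilon(F+M_i)$ has snc support, and hence has a coefficient at least $1$. Since $\Theta_I\geq B_Z+\epsilon(F+M_i)$, we get $\chi_I=0$.

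Therefore $\sum_I(-1)^{|I|}\chi_I=1$. This contradicts Lemma~\ref{lem:koszul}, applied with $E_i=\epsilon M_i$.
\end{proof}

\section{Torus actions from Galois covers}

In this section, we construct a torus action from the Galois groups of the iterates. The following lemma will give the dense orbit.

\begin{lemma}\label{lem:constants}
Let $f$ be an int-amplified endomorphism of a normal projective variety $X$. Then $\bigcap_{k\geq 0}(f^k)^*\cc(X)=\cc$.
\end{lemma}

\begin{proof}
Set $n:=\dim X$ and $d:=\deg f$. Choose an ample Cartier divisor $A$ and a rational number $\lambda>1$ such that $f^*A-\lambda A$ is ample. Set $A_k:=(f^k)^*A$. By induction on $k$, the divisor $A_k-\lambda^kA$ is nef.

Suppose that $\varphi$ is a nonconstant function in the intersection, and let $D$ be its divisor of poles. For each $k$ we have $D=(f^k)^*D_k$, where $D_k$ is a nonzero effective integral divisor. Choose $b>0$ such that $bA-D$ is linearly equivalent to an effective divisor. The projection formula gives
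\[
d^k\leq d^k\,(D_k\cdot A^{n-1})=D\cdot A_k^{n-1}\leq b\,A\cdot A_k^{n-1}\leq b\lambda^{-k}A_k^n=b\lambda^{-k}d^kA^n.
\]
This is false for large $k$.
\end{proof}

\begin{theorem}\label{thm:torus}
Let $f$ be an int-amplified endomorphism of a normal projective variety $X$, and let $\pi\colon Y\to X$ be a cover. Assume that $\Pic(X)$ is finitely generated, that $\Pic(Y)$ is torsion free, and that $h_k:=f^k\circ\pi$ is Galois for all $k\geq 0$. Then $Y$ is a toric variety, for a torus $\TT$ that preserves every closed subset of $Y$ stable under all the groups $\Gal(h_k)$.
\end{theorem}

\begin{proof}
Since $h_{k+1}=f\circ h_k$, the finite groups $G_k:=\Gal(h_k)\leqslant\Aut(Y)$ form an increasing chain. Let $G_\infty$ be their union.

First, we show that $G_\infty$ is a linear group. Let $A$ be a Cartier divisor on $X$ such that $H:=\pi^*A$ is very ample. As $f_*f^*$ is multiplication by $\deg f$, the map $f^*$ is injective on the finite-dimensional space $\Pic(X)\otimes\qq$. Hence it is bijective. So, for each $k$, a positive multiple of $H$ is linearly equivalent to the pull-back of a Cartier divisor by $h_k$. Thus $\sigma^*H-H$ is torsion in $\Pic(Y)$ for every $\sigma\in G_k$, and so $\sigma^*H\sim H$.

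Embed $Y$ in $\pp^N$ by $|H|$. The stabilizer of $Y$ in ${\rm PGL}_{N+1}(\cc)$ is a linear algebraic group. It acts faithfully on $Y$, because $Y$ is irreducible and spans $\pp^N$. By the previous paragraph, it contains $G_\infty$. Let $\Gamma$ be the Zariski closure of $G_\infty$, and let $\TT$ be the identity component of $\Gamma$. Every closed subset of $Y$ stable under $G_\infty$ is stable under $\TT$.

Next, we show that $\TT$ is a torus. Realize $\Gamma$ as a closed subgroup of a general linear group. By Theorem~\ref{thm:classical}(2), the group $G_\infty$ has an abelian subgroup of finite index. Its elements commute and have finite order, so they are simultaneously diagonalizable. Its closure has finite index in $\Gamma$, hence contains $\TT$. Thus $\TT$ is a connected closed group of diagonal matrices, that is, a torus.

Finally, we find the dense orbit. By Galois theory and Lemma~\ref{lem:constants},
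\[
\cc(Y)^{\Gamma}\subseteq\bigcap_k\cc(Y)^{G_k}=\pi^*\Big(\bigcap_k(f^k)^*\cc(X)\Big)=\cc.
\]
As $\Gamma/\TT$ is finite, the field $\cc(Y)^\TT$ is algebraic over $\cc(Y)^\Gamma$, so it also equals $\cc$. By Theorem~\ref{thm:classical}(3), the torus $\TT$ has a dense open orbit. Since $\TT$ is abelian, the stabilizer of a point of this orbit fixes the whole orbit, and so is trivial. Hence the normal variety $Y$ is toric.
\end{proof}

\section{Proofs of the main theorems}

We prove Theorem~\ref{introthm2} first, since it supplies the cover used in Theorem~\ref{introthm1}.

\begin{proof}[Proof of Theorem~\ref{introthm2}]
By Lemma~\ref{lem:abhyankar}, the Galois closure of $\pi$ is quasi-\'etale. So we may assume that $\pi$ is Galois, with group $G$. The pair $(Y,\pi^*B)$ is log Fano, with $-(K_Y+\pi^*B)=\pi^*L$. A $G$-invariant effective divisor $D\sim_\qq\pi^*L$ is the pull-back of $\frac{1}{|G|}\pi_*D\sim_\qq L$. Hence $(Y,\pi^*B+tD)$ is klt. Now Theorem~\ref{thm:volume} gives the required bound on $(\pi^*L)^n=\deg(\pi)\cdot L^n$.
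\end{proof}

\begin{proof}[Proof of Theorem~\ref{introthm1}]
Let $f$ be an int-amplified endomorphism of $(X,\Delta)$. By Lemma~\ref{lem:alpha} and Theorem~\ref{introthm2}, there is a quasi-\'etale cover $\pi\colon Y\to X$ of maximal degree. Every quasi-\'etale cover of $Y$ is then an isomorphism. We check the hypotheses of Theorem~\ref{thm:torus}.

As $X$ is of Fano type, Theorem~\ref{thm:classical}(1) gives $H^1(X,\oo_X)=0$. By the exponential sequence, $\Pic(X)$ embeds in $H^2(X,\zz)$, so it is finitely generated. A line bundle of finite order $\ell$ on $Y$ defines a connected \'etale cover of degree $\ell$, so $\Pic(Y)$ is torsion free. By Lemma~\ref{lem:even}, each $h_k=f^k\circ\pi$ is evenly ramified. By Lemma~\ref{lem:abhyankar}, its Galois closure is quasi-\'etale over $Y$, hence equal to $Y$. So $h_k$ is Galois for all $k\geq 0$.

Thus $Y$ is toric, with torus $\TT$ as in Theorem~\ref{thm:torus}. Let $\Delta_Y$ be the reduced complement of the open orbit. We have $K_Y+\Delta_Y\sim 0$ by~\cite[Theorem 8.2.3]{CLS11}. The divisor $\pi^*\Delta$ is reduced, and by Lemma~\ref{lem:even} it has the same support as $h_k^*\Delta$ for every $k$. This support is stable under all the groups $\Gal(h_k)$, hence under $\TT$. It follows that $\pi^*\Delta\leq\Delta_Y$. On the other hand,
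\[
\Delta_Y-\pi^*\Delta\sim-\pi^*(K_X+\Delta)\sim_\qq 0.
\]
An effective $\qq$-linearly trivial divisor on a projective variety is zero, so $\Delta_Y=\pi^*\Delta$.

Let $G$ be the Galois group of $h_0=\pi$. It acts freely in codimension one because $\pi$ is quasi-\'etale, and $(X,\Delta)\simeq(Y/G,\Delta_Y/G)$.
\end{proof}

\section{Examples and questions}

The first example displays the groups in the proof, and shows that $G$ cannot be omitted from Theorem~\ref{introthm1}.

\begin{example}\label{ex:quotient}
Let $Y=\pp^1\times\pp^1$ with its toric boundary, and let $\iota(x,y)=(x^{-1},y^{-1})$. The fixed points of $\iota$ are the four points $(\pm1,\pm1)$. The quotient $(X,\Delta)$ is a del Pezzo surface with a reduced complement. It is not a toric pair, since $X\setminus\Delta$ has four nodes. For $q\geq 2$, the map $(x,y)\mapsto(x^q,y^q)$ descends to a polarized endomorphism of $(X,\Delta)$. In the proof of Theorem~\ref{thm:torus}, the group $G_k$ is generated by $\iota$ and the $q^k$-torsion of $\mathbb{G}_m^2$, and $\Gamma=\mathbb{G}_m^2\rtimes\langle\iota\rangle$.
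\end{example}

The second example shows that Theorem~\ref{thm:torus} needs a hypothesis on Picard groups.

\begin{example}\label{ex:elliptic}
Let $X=Y=E$ be an elliptic curve, let $\pi$ be the identity, and let $f$ be multiplication by $2$. Every iterate is Galois, and $G_\infty$ consists of the translations by points of order a power of $2$. This group preserves no ample line bundle, and its closure in $\Aut(E)$ is $E$.
\end{example}

In Example~\ref{ex:elliptic}, the closure of $G_\infty$ still has a dense orbit, although $E$ has no quasi-\'etale cover of maximal degree. This suggests the following question.

\begin{question}
Can the toric fibrations over abelian varieties of~\cite{MYY24b,MZ24} be obtained by an equally elementary study of the Galois closures of the iterates?
\end{question}

\end{document}
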